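\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\N}{N}

\title[Colorings avoiding any rainbow subgraph]{Counting edge-colorings of complete graphs and hypergraphs avoiding any rainbow subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H$ be a $u$-uniform hypergraph with $s+1\ge3$ edges. We ask when almost all $r$-edge-colorings of the complete hypergraph with no rainbow $H$ use only $s$ colors. This question had been studied for $K_3$ and $K_4$; we treat every $H$. If no edge deletion makes $H$ $u$-partite, the proportion of $s$-colorings tends to $1$ below an exact finite threshold for $r$, and to $0$ from the threshold on. Otherwise it tends to $1$ for all $r\le\exp(n^c)$. For every graph with at least four edges, the transition occurs at $\log r=\Theta(n^2/\ar(n,H))$, where $\ar$ is the anti-Ramsey number. For fixed $r$ we prove more: a finite necessary and sufficient condition, valid for every hereditary property of colored hypergraphs, for the trivial lower bound to be asymptotically exact. We also solve the rainbow Erd\H os--Rothschild problem for every $u$-partite $H$ with up to $\exp(cn^u/\ex(n,H))$ colors. The proofs rest on an entropy estimate whose error is small compared with the exceptional part of a coloring.
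\end{abstract}
\maketitle

\section{Introduction}

Fix $u\ge2$ and a $u$-uniform hypergraph (a \emph{$u$-graph}) $H$ with $s+1\ge3$ edges and no isolated vertices. We identify $u$-graphs with their edge sets, write $K_n$ for the complete $u$-graph on $[n]$, and put $N=\binom nu$. An $r$-coloring of $G\subseteq K_n$ is a map $G\to[r]$. It is \emph{rainbow-$H$-free} if no copy of $H$ receives $s+1$ distinct colors, and $\rho_{r,H}(G)$ denotes the number of such colorings. Colorings with at most $s$ colors are always rainbow-$H$-free. For $r\ge s$, they make up almost all rainbow-$H$-free colorings of $K_n$ exactly when
\begin{equation}\label{eq:star}
\rho_{r,H}(K_n)=(1+o(1))\binom rs s^N .
\end{equation}

For the triangle, \eqref{eq:star} was proved by Balogh and Li \cite{BL} for fixed $r$, and by Bastos, Benevides and Han \cite{BBH} for $r<2^{n/4300}$. For the graph $K_4$, Benevides and Bastos \cite{BB} showed that it holds for $5\le r\le24$ and fails for $r\ge25$. We show that both results are instances of one theorem about all $H$.

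Call $H$ \emph{nearly partite} if deleting some edge makes it $u$-partite. A \emph{pattern} is a coloring up to renaming of colors, that is, a partition of the edges into any number of classes. The \emph{anti-Ramsey number} $\ar(n,H)$ is the largest number of classes in a rainbow-$H$-free pattern on $K_n$. We write $P_k$ for the path on $k$ vertices.

\begin{theorem}[Main theorem]\label{thm:main}
For every $H$ there is $c>0$ such that the following hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item If $H$ is not nearly partite, there is an integer $r^*=r^*(H)>s$ with these properties: \eqref{eq:star} holds for $s\le r<r^*$; for $r=r^*$ we have $\rho_{r,H}(K_n)/s^N\to\infty$; and for $r>r^*$ we have $\rho_{r,H}(K_n)\ge(s+c)^N$.
\item If $H$ is nearly partite, then \eqref{eq:star} holds uniformly for $s\le r\le\exp(n^c)$, and the total number of rainbow-$H$-free patterns on $K_n$ is $(1+o(1))s^N/s!$.
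\item Let $H$ be nearly partite. Suppose that $H$ is a graph other than $P_4$ and $P_3\cup P_2$, or that $\ar(n,H)=\Theta(n^{u-\beta})$ with $0<\beta<1$. Then \eqref{eq:star} holds uniformly for
\[
s\le r\le \exp\bigl(cN/\ar(n,H)\bigr),
\]
while the proportion of colorings with at most $s$ colors tends to $0$ for $r\ge s^{2N/\ar(n,H)}$. If $\ar(n,H)\log r/N\to\infty$, then $\rho_{r,H}(K_n)=r^{(1+o(1))\ar(n,H)}$.
\end{enumerate}
\end{theorem}

In case (i) we have $\ar(n,H)=\Theta(N)$. So for every graph with at least four edges, the transition takes place at $\log r=\Theta(n^2/\ar(n,H))$, even when the order of $\ar(n,H)$ is unknown. For example, it is at $\log r=\Theta(n)$ for cycles and at $\log r=\Theta(\sqrt n)$ for $K_{2,3}$, by \cite{Alon,AJ}.

The threshold $r^*$ comes from a result about arbitrary forbidden colored subgraphs. Fix $r$. A \emph{hereditary property} $\cP$ consists of sets $\cP_n$ of $r$-colorings of $K_n$ such that pulling back a member of $\cP_n$ along any injection $[k]\to[n]$ gives a member of $\cP_k$. A \emph{palette} is a nonempty subset of $[r]$. It is \emph{free} if, for all $n$, every coloring of $K_n$ from that palette lies in $\cP_n$.

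A \emph{template} $T$ of order $k$ assigns a palette $T(e)$ to each $e\in K_k$, and it generates the $\N(T)=\prod_e|T(e)|$ colorings $\varphi$ with $\varphi(e)\in T(e)$. It is \emph{valid} if they all lie in $\cP_k$, and \emph{constant} if all its palettes are equal. If the largest free palettes have size $s$, we say that $\cP$ is \emph{rigid at order $k>u$} when every valid template of order $k$ with $\N(T)\ge s^{\binom ku}$ is constant.

\begin{theorem}\label{thm:her}
Let $\cP$ be a hereditary property whose largest free palettes have size $s\ge2$, and let $m$ be the number of these palettes. If $\cP$ is rigid at some order, then $|\cP_n|=(m+o(1))s^N$. Otherwise $|\cP_n|/s^N\to\infty$.
\end{theorem}

Thus a check on a bounded number of vertices yields the exact asymptotics, and whenever these asymptotics hold, some such check proves them. The number $r^*(H)$ is the least $r\ge s$ for which rainbow-$H$-freeness is rigid at no order. The next corollary includes the value $25$ from \cite{BB}.

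\begin{corollary}\label{cor:square}
If a graph $H$ can be made bipartite by deleting two edges but not by deleting one, then $r^*(H)=s^2$.
\end{corollary}

Our method also allows the host to vary.

\begin{theorem}\label{thm:ER}
If $H$ is $u$-partite, there is $c>0$ such that, for large $n$ and $s\le r\le\exp(cN/\ex(n,H))$, the unique $n$-vertex $u$-graph maximizing $\rho_{r,H}$ is $K_n$, and \eqref{eq:star} holds. Moreover, for large $n$ and all $r$,
\[
r^{\ex(n,H)}\le\max_{G\subseteq K_n}\rho_{r,H}(G)\le s^N r^{\ex(n,H)} .
\]
\end{theorem}

The proofs in \cite{BL,BB} use containers to show that a typical coloring has $o(N)$ exceptional edges. They then eliminate those edges by an analysis specific to $H$. We replace both steps by a single entropy estimate (Theorem~\ref{thm:ent}), which has error $o(w)$ on colorings with at most $w$ exceptional edges.

\subsection*{Motivation and related work}
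For a hereditary property, the largest valid template determines $|\cP_n|$ up to a factor $e^{o(N)}$; see Falgas-Ravry, O'Connell and Uzzell \cite{FOU} and Terry \cite{Terry}. At this precision, Cao, Lu and Zhang \cite{CLZ} studied rainbow-$H$-free colorings for fixed $r$ and graphs $H$ other than matchings. They proved that the count is $s^{N+o(N)}$ for $s<r\le s^{(s+1)/(s-1)}$, with a stability theorem below the endpoint. They also proved that it is $s^{N+o(N)}$ for every fixed $r>s$ if and only if $H$ is nearly partite. Theorem~\ref{thm:main} has error factor $1+o(1)$, and it covers hypergraphs and growing $r$.

Anti-Ramsey numbers were introduced by Erd\H os, Simonovits and S\'os \cite{ESS}. Maximizing $\rho_{r,H}(G)$ over $G$ is the rainbow Erd\H os--Rothschild problem of Hoppen, Lefmann and Odermann \cite{HLO}; see \cite{GPPS,HHMS} for recent work on cliques. For bipartite graphs $H$ and fixed $r$, it was shown in \cite{HLO} that $K_n$ is approximately optimal. Theorem~\ref{thm:ER} gives the exact answer.

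We use the principle that conditioning on a few coordinates makes the others nearly independent. It appears in work of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}, and it was applied to counting by Kozma, Meyerovitch, Peled and Samotij \cite{KMPS} and by Kozma and Samotij \cite{KS}. Our version has errors proportional to the distance from a uniform $s$-coloring, which is what allows exact asymptotics. Lemma~\ref{lem:mix} extends graph lemmas from \cite{BB,CLZ}, and the exposure argument in Lemma~\ref{lem:width} builds on the edge-disjoint blocks of \cite{BB}.

\subsection{Lower bounds (extremal constructions)}\label{sec:lower}
The number of $r$-colorings of $K_n$ with at most $s$ colors lies between $\binom rs(s^N-s(s-1)^N)$ and $\binom rs s^N$. This gives the lower bound in \eqref{eq:star}, uniformly in $r$. The lower bound $(m-o(1))s^N$ in Theorem~\ref{thm:her} follows in the same way. Assigning arbitrary colors to the classes of an optimal pattern gives
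\begin{equation}\label{eq:arlower}
\rho_{r,H}(K_n)\ge r^{\ar(n,H)} .
\end{equation}

Let $\ex^-(n,H)$ be the largest size of a set $G\subseteq K_n$ containing at most $s-1$ edges of each copy of $H$. If all edges outside such a $G$ have color $1$, no copy is rainbow. Hence $\ar(n,H)\ge\ex^-(n,H)$, and there is a valid template generating $r^{|G|}$ colorings.

If $H$ is not nearly partite, any $u$-partite $G$ qualifies, and a random partition shows that we can have $|G|\ge u!N/u^u$. For $n>u$ the resulting template is not constant. Therefore
\begin{equation}\label{eq:notrigid}
\text{for such $H$ and $r\ge s^{u^u/u!}$, rainbow-$H$-freeness is rigid at no order.}
\end{equation}

Finally, let $H$ be a graph. If neither a maximum matching of $K_n$ nor a spanning star qualifies as $G$, then $H$ contains both a matching and a star with $s$ edges. These share at least $s-1$ edges and at most one, so $s=2$ and $H$ is $P_4$ or $P_3\cup P_2$. For every other graph,
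\begin{equation}\label{eq:linear}
\ar(n,H)\ge\lfloor n/2\rfloor .
\end{equation}

\section{Preliminary results and notation}

Logarithms are natural and $n$ is large. We put $\tau=(\log n)^{-2}$ and write $\tO(x)$ for a quantity bounded by $x$ times a fixed power of $\log n$.

\subsection{Extremal tools}
\begin{theorem}[Erd\H os \cite{Erd}]\label{thm:erdos}
For every $u$-partite $u$-graph $F$ there is $\beta\in(0,1)$ with $\ex(n,F)=O(n^{u-\beta})$.
\end{theorem}
In particular, $\ex^-(n,H)=O(n^{u-\beta})$ for some $\beta\in(0,1)$ if $H$ is nearly partite.

\subsection{Random copies}
Fix a $u$-graph $F$ with $h$ vertices, none isolated, and $f\ge2$ edges. Let $Q$ be a uniformly random copy of $F$ in $K_n$. We write $\langle z\rangle=N\,\E_Q z(Q)$, identifying an event with its indicator. We write $\E_{Q\ni e}$ for the average over the copies containing $e$. Since $\Pr(e\in Q)=f/N$,
\begin{equation}\label{eq:avg}
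\Bigl\langle\sum_{e\in Q}z(e,Q)\Bigr\rangle=f\sum_{e\in K_n}\E_{Q\ni e}z(e,Q).
\end{equation}

A \emph{fan} at $e$ is a sequence of $J=\lfloor(n-u)/h\rfloor\ge n/(2h)$ copies that contain $e$ and are vertex-disjoint outside $e$. There is a random fan in which each member is uniform among the copies containing $e$. To obtain it, take one uniform copy through $e$ and move its other vertices by $J$ uniformly random injections into $[n]\setminus e$ with disjoint images.

\begin{lemma}\label{lem:mix}
Let $M_1,M_2,\dots$ be disjoint subsets of $K_n$ and let $b=\langle Q\text{ lies in no }M_i\rangle$. Then $|M_i|\ge N-2ub$ for some $i$.
\end{lemma}
\begin{proof}
Call a pair of edges \emph{split} if no $M_i$ contains both. Choose two edges of $F$, and let $t<u$ be the size of their intersection. A uniform pair of edges of $K_n$ meeting in $t$ vertices is split with probability at most $b/N$. In a random ordering of $[n]$, slide a window of length $u$ forward $u$ times, by $u-t$ places each time. The first and last windows form a uniform pair of disjoint edges, so such a pair is split with probability at most $ub/N$.

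Now take independent uniform edges $e,e'$ and a uniform edge $e''$ disjoint from both. By symmetry, $(e,e'')$ and $(e',e'')$ are uniform disjoint pairs. So $(e,e')$ is split with probability at most $2ub/N$, and $\max_i|M_i|/N\ge\sum_i(|M_i|/N)^2\ge1-2ub/N$.
\end{proof}

\subsection{Entropy}
We write $\Ent$ for Shannon entropy. Let $\nu$ be a distribution on $[r]$ with $r\le N$, let $C\subseteq[r]$ have size $s$, and put $x=1-\nu(C)$. A bar indicates that the colors of $C$ have been merged into one symbol. Using $y(1-\log y)\le1$ with $y=xN$, we get
\begin{equation}\label{eq:ent}
\Ent(\nu)\le\log s+\Ent(\bar\nu),\qquad
\Ent(\bar\nu)\le x\Bigl(1+\log\frac rx\Bigr)\le2x\log N+\frac1N .
\end{equation}
If $x<\tau$, then $\Ent(\bar\nu)=o(1)$. If also some color of $C$ has mass below $1/(2s)$, then $\nu$ conditioned on $C$ is bounded away from uniform. So there is $\delta_0=\delta_0(s)\in(0,\log2)$ such that
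\begin{equation}\label{eq:gap}
x<\tau\ \text{ and }\ \min_{a\in C}\nu(a)<\frac1{2s}
\quad\Longrightarrow\quad \Ent(\nu)\le\log s-\delta_0 .
\end{equation}

\subsection{Templates and weightings}
A \emph{weighting} is a map $\omega:K_n\to\{0,1,\dots,s,\infty\}$. Put
\[
Y(\omega)=\{e:\omega(e)=\infty\},\qquad Z(\omega)=\{e:\omega(e)<s\}.
\]
A copy of $H$ is \emph{open} if its $i$th smallest weight is at least $i$ for all $i\le s+1$. Equivalently, it meets $Y(\omega)$ and, for each $0\le a<s$, it has at most $a$ edges of weight at most $a$. We call $\omega$ \emph{admissible} if no copy is open.

If $T$ is valid for rainbow-$H$-freeness, then its palette sizes, with sizes above $s$ replaced by $\infty$, form an admissible weighting. Indeed, distinct colors could be chosen greedily on an open copy. Conversely, let $\omega$ be positive and admissible, and put $\ell(\omega)=\sum_{e\in Z(\omega)}\log(s/\omega(e))$. For $r\ge s$, the template $T(e)=[\min\{\omega(e),r\}]$ is valid, and
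\begin{equation}\label{eq:size}
\N(T)=s^N\exp\bigl(|Y(\omega)|\log(r/s)-\ell(\omega)\bigr).
\end{equation}

The next lemma spreads a local structure over the whole hypergraph.

\begin{lemma}[Overlay]\label{lem:overlay}
Let $n\ge|V(H)|$ be arbitrary, let $\omega$ be admissible, and suppose $W=Y(\omega)\cup Z(\omega)$ is nonempty.
\begin{enumerate}[(a)]
\item Let $0<\eta<1$ and $p=\lceil\eta N/|W|\rceil$. There is an admissible $\omega'$ with $|Y(\omega')|\ge(1-\eta)p|Y(\omega)|$. If $\omega$ is positive, then so is $\omega'$, and $\ell(\omega')\le p\,\ell(\omega)$.
\item We have $|Y(\omega)|\le4|W|\ex(n,H)/N$. If $\omega$ is positive, $\ex$ may be replaced by $\ex^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Obtain $\omega_1,\dots,\omega_p$ from $\omega$ by independent uniform permutations of $[n]$. Let $\omega'(e)$ be the least of the values $\omega_i(e)$ that differ from $s$, or $s$ if there is no such value. A copy meeting $Y(\omega')$ meets some $Y(\omega_i)$. It therefore has $a+1$ edges with $\omega_i\le a$, for some $a<s$. These edges also have $\omega'\le a$, so $\omega'$ is admissible.

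Each value of $\omega'$ below $s$ is copied from some $\omega_i$, which gives the claims about positive $\omega$. Also,
\[
\E|Y(\omega')|\ge p|Y(\omega)|(1-|W|/N)^{p-1}\ge(1-\eta)p|Y(\omega)|.
\]
This proves (a). For (b), take $\eta=1/2$. The set $Y(\omega')$ contains no copy of $H$. If $\omega'$ is positive, it contains at most $s-1$ edges of each copy.
\end{proof}

\section{Counting colorings close to a fixed palette}\label{sec:ent}

Fix $F$ as above and $s\ge2$. In this section we are given a host $G\subseteq K_n$, an integer $r$ with $s\le r\le N$, and a nonempty family $\cC$ of $s$-subsets of $[r]$. Each copy $Q\subseteq G$ of $F$ comes with a set of \emph{forbidden} colorings. A coloring of $G$ is \emph{allowed} if no copy receives a forbidden coloring. We assume the following for all $C\in\cC$ and all copies $Q\subseteq G$.
\begin{enumerate}
\item[(A1)] No coloring of $Q$ from $C$ is forbidden.
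\item[(A2)] For $e\in Q$ and $a\in[r]\setminus C$, some forbidden coloring of $Q$ gives $a$ to $e$ and colors from $C$ to the other edges.
\end{enumerate}
Edges outside $G$ carry a fixed dummy symbol, so they have entropy zero.

Let $\mu=(\mu_e)_{e\in G}$ be distributions on $[r]$. Let $q_Q$ be the probability that independent samples from them give $Q$ a forbidden coloring, with $q_Q=0$ if $Q\not\subseteq G$. For $C\in\cC$ define the pairwise disjoint sets
\[
M_C=\{e\in G:\ \mu_e(C)>1-\tau\text{ and }\mu_e(a)\ge1/(2s)\text{ for all }a\in C\}.
\]
Put $M=\bigcup_C M_C$ and
\[
q=\langle q_Q\rangle,\qquad b=\langle Q\text{ lies in no }M_C\rangle,\qquad
D=N\log s-\sum_e\Ent(\mu_e).
\]
Our last assumption is that, for a constant $\delta>0$ and uniformly over all $\mu$,
\begin{enumerate}
\item[(A3)] $\displaystyle\sum_{e\in K_n\setminus M}\bigl(\log s-\Ent(\mu_e)\bigr)\ge\delta b-\tO(q)$.
\end{enumerate}
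All constants and error terms in this section depend only on $F$, $s$ and the constants in (A3).

A \emph{main palette} of a coloring $\varphi$ is a member of $\cC$ whose colors appear on the largest number of edges. Given $C$, let $X=\{e\in G:\varphi(e)\notin C\}$. Then $\bar\varphi$ records exactly the set $X$ and the colors on it.

\begin{theorem}\label{thm:ent}
Assume \textup{(A1)--(A3)}. There is a constant $\Lambda>0$ with the following property. Let $w\ge\sqrt n$, and let $\cF$ be a nonempty family of allowed colorings, each having $C$ as a main palette and satisfying $|X|\le w$. Suppose that $\Delta=N\log s-\log|\cF|$ is at most $w$. Then a uniform $\varphi\in\cF$ satisfies
\[
\E|X|+\Ent(\bar\varphi)\le\Lambda\Delta+o(w).
\]
\end{theorem}

\subsection{Product distributions}
Write $x_e=1-\mu_e(C)$ for $e\in G$, and $x_e=0$ otherwise.

\begin{lemma}\label{lem:prod}
There is a constant $\Lambda>0$ such that the following holds. If $C\in\cC$ satisfies $\sum_e\mu_e(C)\ge\sum_e\mu_e(C')-N/(8s)$ for all $C'\in\cC$, then
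\[
\sum_e\bigl(x_e+\Ent(\bar\mu_e)\bigr)\le\Lambda D+\tO(q)+O(1).
\]
\end{lemma}
\begin{proof}
We first show that $U=K_n\setminus M_C$ has size $O(b)$. This is trivial if $2ub\ge N/(8s)$. Otherwise Lemma~\ref{lem:mix} gives $C'$ with $|K_n\setminus M_{C'}|\le2ub<N/(8s)$. Each color in $C'$ then has total mass at least $15N/(32s)$, and each other color has total mass at most $N/(8s)+\tau N<N/(4s)$. The hypothesis forces $C=C'$, as required.

Let $L$ be the set of edges $e\in M_C$ for which at least half of the copies through $e$ lie in $M_C$. By \eqref{eq:avg},
\[
\tfrac12|K_n\setminus L|\le\langle Q\text{ meets }U\rangle\le f|U|=O(b).
\]
For $e\in L$, (A2) gives $\E_{Q\ni e}q_Q\ge\frac12(2s)^{-f}x_e$. Since $\sum_e\E_{Q\ni e}q_Q=q$, we obtain from \eqref{eq:ent} that
\begin{equation}\label{eq:light}
\sum_{e\in L}\bigl(x_e+\Ent(\bar\mu_e)\bigr)\le\tO(q)+1 .
\end{equation}

To estimate $D$, use (A3) outside $M$, the bound $\Ent(\mu_e)\le\log s+o(1)$ on $M\setminus L$, and \eqref{eq:ent} with \eqref{eq:light} on $L$. This yields
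\[
D\ge\delta b/2-\tO(q)-1 .
\]
The first two of these bounds also give $\sum_{e\notin L}\Ent(\mu_e)\le O(b)+\tO(q)$. As $x_e\le1$ and $\Ent(\bar\mu_e)\le\Ent(\mu_e)$, the sum in the statement is at most $O(b)+\tO(q)+1$. The lemma follows.
\end{proof}

\subsection{Conditioning on a random set of edges}
\begin{proof}[Proof of Theorem~\ref{thm:ent}]
Write $\varphi_S$ for the restriction of $\varphi$ to $S$. Put $\eps=n^{-1/(4f)}$ and $\Gamma=\sum_e\Ent(\varphi_e)-\Ent(\varphi)\ge0$. By \eqref{eq:ent}, $\sum_e\Ent(\bar\varphi_e)\le2w\log N+1$. Hence
\begin{equation}\label{eq:Gamma}
\Ent(\bar\varphi)=\tO(w),\qquad
\Gamma\le\Delta+\sum_e\Ent(\bar\varphi_e)\le\tO(w).
\end{equation}

\medskip\noindent\textbf{Step 1: the distributions $\mu_e$.}
Give the edges of $K_n$ independent uniform labels in $[0,1]$, independently of $\varphi$, and let $R_t$ consist of those with label at most $t$. Define
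\[
g_e(S)=\Ent(\varphi_e\mid\varphi_{S\setminus\{e\}}),\qquad g(t)=\sum_e\E\,g_e(R_t).
\]
Both functions are nonincreasing. The chain rule, applied in order of the labels, gives $\Ent(\varphi)=\int_0^1g$. Thus $\Gamma=\int_0^1(g(0)-g)$, and $g(0)-g(t)\le2\Gamma$ for $t\le1/2$. Among the first $\lfloor1/\eps\rfloor$ intervals of length $\eps^2$, we therefore find one, starting at some $t\le\eps$, with
\begin{equation}\label{eq:flat}
g(t)-g(t+\eps^2)\le4\eps\Gamma .
\end{equation}
Put $R=R_t$, and let $\mu_e$ be the law of $\varphi_e$ given $R$ and $\varphi_{R\setminus\{e\}}$. Note that the color of $e$ itself is never revealed to $\mu_e$. We have $\E[x_e\mid R]=\Pr(e\in X)$. Since $\Ent(\varphi)\le tg(0)+(1-t)g(t)\le g(t)+2\eps\Gamma$, we also have
\begin{equation}\label{eq:ED}
\E D=N\log s-g(t)\le\Delta+o(w).
\end{equation}

\medskip\noindent\textbf{Step 2: $R$ reveals little about $\bar\varphi$.}
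For fixed $R$,
\[
\Ent(\bar\varphi)=\Ent(\bar\varphi\mid\varphi_R)+\Ent(\varphi_R)-\Ent(\varphi_R\mid\bar\varphi).
\]
Average over $R$. The first term is at most $\E\sum_e\Ent(\bar\mu_e)$, and the second is at most $t\sum_e\Ent(\varphi_e)$. By Shearer's inequality, the subtracted term is at least $t\Ent(\varphi\mid\bar\varphi)=t(\Ent(\varphi)-\Ent(\bar\varphi))$. Since $t(\Gamma+\Ent(\bar\varphi))=o(w)$ by \eqref{eq:Gamma},
\begin{equation}\label{eq:bar}
\E|X|+\Ent(\bar\varphi)\le\E\sum_e\bigl(x_e+\Ent(\bar\mu_e)\bigr)+o(w).
\end{equation}

\medskip\noindent\textbf{Step 3: $q$ is small.}
Let $R'$ contain each edge independently with probability $\eps^2$, and take an independent random fan $Q_1,\dots,Q_J$ at $e$. The events $Q_i\setminus\{e\}\subseteq R'$ are independent of one another and of the fan, and each has probability at least $n^{-1/2}$. So one of them occurs with probability at least $1/2$. Given this, the first successful $Q_i$ is uniform among the copies through $e$. By monotonicity,
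\[
\E_{Q\ni e}\bigl[g_e(R)-g_e(R\cup Q)\bigr]\le2\,\E_{R'}\bigl[g_e(R)-g_e(R\cup R')\bigr].
\]
The set $R\cup R'$ is binomial with density at most $t+\eps^2$. By \eqref{eq:flat},
\begin{equation}\label{eq:info}
\sum_e\E_R\,\E_{Q\ni e}\bigl[g_e(R)-g_e(R\cup Q)\bigr]\le8\eps\Gamma .
\end{equation}

Suppose $Q\subseteq G$ is disjoint from $R$. The law of $\varphi_Q$ given $\varphi_R$ has marginals $\mu_e$ and avoids the forbidden colorings. Its relative entropy with respect to the product of these marginals is thus at least $-\log(1-q_Q)\ge q_Q$. Averaging over $\varphi_R$ and using the chain rule,
\[
\E[q_Q\mid R]\le\sum_{e\in Q}\Ent(\varphi_e\mid\varphi_R)-\Ent(\varphi_Q\mid\varphi_R)
\le\sum_{e\in Q}\bigl[g_e(R)-g_e(R\cup Q)\bigr].
\]
A given $Q$ meets $R$ with probability at most $f\eps$. In that case (A1) gives $q_Q\le\sum_{e\in Q}x_e$, so $\E[q_Q\mid R]\le\sum_{e\in Q}\Pr(e\in X)$. By \eqref{eq:avg} and \eqref{eq:info},
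\begin{equation}\label{eq:Eq}
\E q\le8f\eps\Gamma+f^2\eps w=\tO(\eps w).
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
Since $C$ is a main palette of every member of $\cF$, it has the largest total mass in $\cC$ under the laws of the $\varphi_e$ given $\varphi_R$. These laws equal $\mu_e$ outside $R$. So Lemma~\ref{lem:prod} applies whenever $|R|\le N/(16s)$. The opposite event has probability at most $2^N\eps^{N/(16s)}\le N^{-2}$, while $|D|$ and the sum in the lemma are always $O(N\log N)$. We may therefore take expectations in Lemma~\ref{lem:prod} at a cost of $O(1)$. Now \eqref{eq:ED}, \eqref{eq:bar} and \eqref{eq:Eq} give the theorem.
\end{proof}

\section{The regime of fixed \texorpdfstring{$r$}{r}}

\subsection{Rigid properties}
\begin{proof}[Proof of Theorem~\ref{thm:her}, first assertion]
Let $\cP$ be rigid at order $k$. No constant template of order $k$ with more than $s$ colors is valid, since removing one color from one edge would contradict rigidity. Thus valid templates of order $k$ satisfy $\N(T)\le s^{\binom ku}$, with equality only if $T$ is constant. This statement passes to every larger order: average $\log|T(e)|$ over the $k$-sets, and note that a template constant on every $k$-set is constant, as $k>u$. Increasing $k$, we may also assume that equality requires a free palette.

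We apply Section~\ref{sec:ent} with $F=K_k$, $G=K_n$ and $\cC$ the family of free palettes of size $s$. The forbidden colorings are those outside $\cP_k$, so all members of $\cP_n$ are allowed. Condition (A1) is clear. Condition (A2) holds because the template with $C\cup\{a\}$ on one edge and $C$ elsewhere is too large to be valid.

For (A3), put
\[
T(e)=\{a:\mu_e(a)\ge\tau/r\},\qquad z_Q=\sum_{e\in Q\setminus M}\bigl(\log s-\Ent(\mu_e)\bigr).
\]
Then $\mu_e(T(e))>1-\tau$ and $\Ent(\mu_e)\le\log|T(e)|+o(1)$. If $Q$ lies in some $M_C$, then $z_Q=0$. Otherwise there are three cases.
\begin{itemize}
\item $T|_Q$ is not valid. Then $q_Q\ge(\tau/r)^f$ and $z_Q\ge-f\log r$.
\item $T|_Q$ is valid and $\N(T|_Q)\le s^f-1$. Edges of $M$ have $|T(e)|\ge s$, so $z_Q\ge\log\frac{s^f}{s^f-1}-o(1)$.
\item $T|_Q$ is constant with value $C\in\cC$. Then $Q\setminus M=Q\setminus M_C$ is nonempty, and \eqref{eq:gap} gives $z_Q\ge\delta_0$.
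\end{itemize}
In all three cases $z_Q\ge\delta'-\tO(q_Q)$ for a constant $\delta'>0$. Averaging with \eqref{eq:avg} proves (A3).

Fix $C\in\cC$ and count the members of $\cP_n$ with main palette $C$ and $|X|=w$. If $w\ge\sqrt n$, then either $\Delta>w$ or, by Theorem~\ref{thm:ent}, $w\le\Lambda\Delta+o(w)$. So there are at most $s^Ne^{-\Omega(w)}$ of them.

If $1\le w<\sqrt n$, there are at most $(Nr)^{\sqrt n}$ choices for $\bar\varphi$. In a fan at an edge of $X$, at least $J-\sqrt n$ copies contain no other edge of $X$. By (A2), at most $s^N(1-s^{-f})^{J-\sqrt n}=s^Ne^{-\Omega(n)}$ allowed colorings correspond to each $\bar\varphi$.

Altogether the values $w\ge1$ contribute $o(s^N)$, and $w=0$ contributes at most $s^N$. Summing over $C$ finishes the proof.
\end{proof}

\subsection{Properties that are not rigid}
\begin{proof}[Proof of Theorem~\ref{thm:her}, second assertion]
For a free palette $C$ of size $s$ and a color $a\notin C$, consider the template with $\{a\}$ on one edge and $C$ elsewhere. If it is valid at all orders, then $|\cP_n|\ge Ns^{N-1}$ and we are done. So we may fix an order $k$ at which none of these templates is valid, and at which every valid constant template has a free palette. Fans below consist of copies of $K_k$.

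Let $T$ be a valid nonconstant template of order $n$ with $\N(T)\ge s^N$. Write $d(T,T')$ for the number of edges on which two templates differ. We claim that
\begin{equation}\label{eq:far}
d(T,P)\ge J\quad\text{for every constant template }P.
\end{equation}
Suppose not. Among $J$ disjoint $k$-sets there is one on which $T$ equals $P$, so the palette $P$ is free. The inequality $s^N\le r^J|P|^N$ then gives $|P|=s$. As $T\ne P$ and $\N(T)\ge s^N$, some $T(e)$ contains a color outside $P$. Some member of a fan at $e$ has palette $P$ on all its other edges, contrary to the choice of $k$.

Fix an integer $L$. We claim that, for large $n$, there are $L$ permuted copies of $T$ at pairwise distance at least $\sqrt n$. Otherwise, a maximal such collection shows that fewer than $L$ translates of
\[
S=\{\sigma\in S_n:\ d(\sigma T,T)<\sqrt n\}
\]
cover the symmetric group $S_n$. The set $S$ is closed under inverses and contains the identity. Along a shortest path $\sigma_0,\sigma_1,\dots$ in its Cayley graph, the sets $\sigma_{3i}S$ are disjoint. So every element of the group generated by $S$ is a product of at most $3L$ members of $S$. This group has index less than $L$, and hence contains the alternating group when $n$ is large. It follows that $d(\sigma T,T)\le3L\sqrt n$ for all even $\sigma$. Even permutations act transitively on edges, so averaging gives
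\[
\frac1N\bigl|\{(e,e'):T(e)\ne T(e')\}\bigr|\le3L\sqrt n .
\]
For some $e'$, the constant template $T(e')$ now contradicts \eqref{eq:far}.

Distinct palettes satisfy $|P\cap P'|^2\le(1-1/r)|P||P'|$. So any two of our $L$ templates share at most $(1-1/r)^{\sqrt n/2}\N(T)$ colorings. Hence $|\cP_n|\ge(L-o(1))s^N$, and $L$ was arbitrary.
\end{proof}

\subsection{The exact threshold}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The free palettes for rainbow-$H$-freeness are those of size at most $s$. Let $r^*$ be the least $r\ge s$ for which this property is rigid at no order. It exists by \eqref{eq:notrigid}, and clearly $r^*>s$. Theorem~\ref{thm:her} proves the assertions for $r\le r^*$.

Now take a valid nonconstant template of order $n$ with $r^*$ colors and $\N(T)\ge s^N$, and let $\omega$ be its weighting. If $Y(\omega)$ were empty, all palettes would have size $s$. By Hall's theorem, they would then agree on each copy of $H$, and Lemma~\ref{lem:mix} would make $T$ constant. So $Y(\omega)\neq\emptyset$.

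We have $\ell(\omega)\le|Y(\omega)|\log(r^*/s)$, and in particular $|Z(\omega)|=O(|Y(\omega)|)$. Choose $\eta>0$ with $(1-\eta)\log\frac{r^*+1}s>\log\frac{r^*}s$. Lemma~\ref{lem:overlay}(a) gives a positive admissible $\omega'$ such that, for all $r>r^*$,
\begin{equation}\label{eq:gain}
|Y(\omega')|\log(r/s)-\ell(\omega')=\Omega(p|Y(\omega)|)=\Omega(N).
\end{equation}
Now apply \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
By \eqref{eq:notrigid}, $r^*\le s^2$. For the converse, it suffices by \eqref{eq:gain} with $r=s^2$ to show that every positive admissible $\omega$ has at least $|Y(\omega)|-o(N)$ edges of weight $1$.

Call $(x,y,z)$ \emph{bad} if $\omega(xz)=\omega(yz)=\infty$ and $\omega(xy)\ge2$. Suppose there are $\Omega(n^3)$ bad triples. A random tripartition and Theorem~\ref{thm:erdos} give disjoint sets $V_1,V_2,V_3$ of size $|V(H)|$ such that all triples in $V_1\times V_2\times V_3$ are bad. Take a bipartition of $V(H)$ with exactly two edges inside the parts. Embed one part in $V_1\cup V_2$, so that one of these two edges joins $V_1$ to $V_2$, and embed the other part in $V_3$. This copy is open, a contradiction.

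Hence, for fixed $k$, a random $k$-set has no bad triple with probability $1-o(1)$. On such a set $Y(\omega)$ is triangle-free, and every pair with a common neighbor in $Y(\omega)$ has weight $1$. A triangle-free graph with $k$ vertices and $y$ edges has at least $y-k/2$ pairs with a common neighbor \cite[Lemma~2.5]{BB}. Taking expectations, at least $|Y(\omega)|-N/(k-1)-o(N)$ edges have weight $1$. Since $k$ was arbitrary, we are done.
\end{proof}

\section{The regime of growing \texorpdfstring{$r$}{r}}

We treat two settings together.
\begin{enumerate}
\item[(I)] $H$ is nearly partite and $G=K_n$. Put $\pi_k=\ex^-(k,H)/\binom ku$.
\item[(II)] $H$ is $u$-partite and $G\subseteq K_n$ is arbitrary. Put $\pi_k=\ex(k,H)/\binom ku$.
\end{enumerate}
In both, $\pi_k=O(k^{-\beta})$ for some $\beta\in(0,1)$. From now on $F=H$, so $f=s+1$ and $h=|V(H)|$. No constant depends on $G$.

\subsection{Counting patterns}
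A pattern has at most $N$ classes. So we apply Section~\ref{sec:ent} with $N$ colors, with $\cC$ consisting of all $s$-sets of colors, and with the rainbow colorings forbidden. Conditions (A1) and (A2) are clear.

\begin{lemma}\label{lem:A3}
Condition \textup{(A3)} holds in both settings.
\end{lemma}
\begin{proof}
Given $\mu$, define a weighting as follows. Put $\omega(e)=0$ for $e\notin G$. For $e\in G$, put $\omega(e)=\infty$ if every $s$-set of colors has mass at most $1-\tau$. Otherwise let $\omega(e)\in[s]$ be the number of colors of mass at least $\tau$. Write $Y=Y(\omega)$ and $Z=Z(\omega)$. If we sample the colors of an open copy in increasing order of weight, each is new with probability at least $\tau$. Hence $\langle Q\text{ is open}\rangle\le\tau^{-f}q$.

Choose $k=(\log n)^{O(1)}$ with $k\ge h$ and $\pi_k\le\tau/8$. A random $k$-set contains an open copy with probability at most $k^h\tau^{-f}q/N$. If it contains none, Lemma~\ref{lem:overlay}(b) shows that its number of $Y$-edges is at most $\tau$ times its number of $Z$-edges. Taking expectations,
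\[
|Y|\le\tau|Z|+k^h\tau^{-f}q=\tau|Z|+\tO(q).
\]

Let $V=K_n\setminus(M\cup Y)$, which contains $Z$. By \eqref{eq:gap}, every edge of $V$ has entropy at most $\log s-\delta_0$. So the left side of (A3) is at least
\[
\delta_0|V|-|Y|\log N\ge\delta_0|V|/2-\tO(q).
\]
If $Q$ lies in $M$ but in no single $M_C$, Hall's theorem gives $q_Q\ge(2s)^{-f}$. Hence $b\le f(|V|+|Y|)+(2s)^fq\le2f|V|+\tO(q)$, and (A3) follows.
\end{proof}

Consider a rainbow-$H$-free pattern on $G$ with $s+j$ classes, where $j\ge1$. Select its $s$ largest classes, breaking ties by a fixed rule, and let $X$ be the union of the other $j$. A \emph{shield} is a set $W\subseteq K_n$ such that
\begin{itemize}
\item $W$ contains $W_0=X\cup(K_n\setminus G)$, and
\item every copy $Q\subseteq G$ that meets $X$ has two edges of $W$ in the same class.
\end{itemize}
For example, $K_n$ is a shield. The \emph{width} of the pattern is the least size of a shield. A shield contains an edge other than $e$ from each member of a fan at $e\in X$, so the width is at least $n/(2h)$.

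\begin{lemma}\label{lem:width}
There is $c_0>0$ such that, for every $w$, at most $s^Ne^{-c_0w}$ of these patterns have width $w$.
\end{lemma}
\begin{proof}
Represent each pattern of width $w$ by one coloring in which the selected classes receive the colors of $C=[s]$. Let $\cF$ be the resulting family, which we may assume is nonempty. Each member has $C$ as a main palette and $|X|\le w$.

Fix a value of $\bar\varphi$, and color $G\setminus X$ independently and uniformly from $C$. We expose these colors in rounds, starting with $W=W_0$. While some copy $Q\subseteq G$ meets $X$ and has distinct colors on $Q\cap W$, take the first such $Q$, expose $Q\setminus W$, and add these at most $s$ edges to $W$. Stop and declare failure if $Q$ is rainbow.

Before a round, $Q\cap W$ uses at most $|Q\cap W|-1$ colors of $C$. At least $|Q\setminus W|$ colors of $C$ remain unused, so the round fails with conditional probability at least $s^{-s}$. For a member of $\cF$, no round fails and the process ends with a shield. This takes at least $(w-|W_0|)/s$ rounds. So the number of members of $\cF$ with the given $\bar\varphi$ is at most
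\[
s^{N-|W_0|}(1-s^{-s})^{(w-|W_0|)/s}\le s^Ne^{-\gamma w},\qquad \gamma=s^{-s-1}.
\]
For uniform $\varphi\in\cF$, the chain rule now gives $\gamma w\le\Delta+\Ent(\bar\varphi)$. By Theorem~\ref{thm:ent}, either $\Delta>w$ or $\gamma w\le(\Lambda+1)\Delta+o(w)$. In both cases $\Delta=\Omega(w)$.
\end{proof}

\subsection{Bounding the number of classes}
\begin{lemma}\label{lem:classes}
Consider a rainbow-$H$-free pattern with $s+j$ classes, $j\ge1$, and width $w$.
\begin{enumerate}[(a)]
\item In setting \textup{(II)}, $j\le4w\ex(n,H)/N$.
\item In setting \textup{(I)}, if $\pi_k=O(k^{-\beta})$ with $0<\beta<1$, then $j=O(wn^{-\beta})$.
\item In setting \textup{(I)} with $u=2$, $j=O\bigl(w(\ar(n,H)+n)/n^2\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be a shield of size $w$.

(a) Give weight $\infty$ to one edge from each class of $X$, weight $0$ to the rest of $W$, and weight $s$ to all other edges. Every copy with an edge of weight $\infty$ has an edge of weight $0$. Apply Lemma~\ref{lem:overlay}(b).

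\smallskip
(b) Let $X_L$ be the union of the classes of $X$ with at most $L$ edges. We claim that $|X_L|=O((L/n)^\beta w)$. Put $k=\lfloor n/(2L)\rfloor$. If $k<h$, the claim follows from $|X|\le w$. Otherwise, take a random $k$-set $S$, and let $Y$ consist of the edges of $X$ inside $S$ that are the only member of their class inside $S$. On $S$, give weight $\infty$ to $Y$, weight $1$ to the rest of $W$, and weight $s$ elsewhere. This is admissible because $W$ is a shield. So Lemma~\ref{lem:overlay}(b) gives $|Y|\le4\pi_k|W[S]|$.

Given that an edge of $X_L$ lies inside $S$, it belongs to $Y$ with probability at least $1-Lk/n\ge1/2$. Taking expectations gives $|X_L|\le8\pi_kw$, which proves the claim. Finally,
\[
j\le\sum_{i\ge0}2^{-i}|X_{2^{i+1}}|=O(wn^{-\beta}).
\]

\smallskip
(c) Since $j\le\ar(n,H)$, we may assume $w\le n^2/(32h)$. Let $A$ be the set of vertices of degree at least $n/(4h)$ in $W$, and let $B=[n]\setminus A$. Then $|A|\le8hw/n\le n/4$. Any partial embedding of $V(H)$ can be completed greedily in $B$ so that no new vertex is joined in $W$ to another vertex of the image in $B$. We call this a \emph{greedy completion}.

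No edge of $X$ lies inside $B$, since a greedy completion would give a copy in which it is the only edge of $W$. In particular, $A\neq\emptyset$.

Next, the edges from any $v\in A$ to $B$ meet fewer than $h$ classes of $X$. Suppose otherwise. Choose an edge $e_0$ with $H-e_0$ bipartite, and a vertex $x$ of $H$ outside $e_0$. The neighborhood of $x$ spans no edge other than possibly $e_0$. Map $x$ to $v$, map its edges to edges from $v$ to $B$ in distinct classes of $X$, and complete greedily. The copy has at most one further edge in $W$. That edge lies inside $B$, so it is not in $X$. This contradicts the definition of a shield.

Call a class of $X$ \emph{inner} if all its edges lie inside $A$. We have shown that there are $j'\ge j-h|A|$ inner classes. Take $\lfloor n/|A|\rfloor$ disjoint copies of the set $A$ in $[n]$. Reproduce the inner classes on each, using different colors on different copies, and give all remaining edges one further color $0$.

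We claim that this coloring is rainbow-$H$-free. A rainbow copy of $H$ would have an edge of nonzero color in some copy $A'$ of $A$. Map its vertices in $A'$ to the corresponding vertices of $A$, and complete greedily. The new copy meets $X$, and all its edges in $W$ meet $A$. Its edges meeting $A$ lie in distinct inner classes, except for at most one, which corresponds to color $0$ and lies in no inner class. This again contradicts the definition of a shield.

Hence $\lfloor n/|A|\rfloor j'\le\ar(n,H)$, and $j\le|A|\bigl(h+2\ar(n,H)/n\bigr)$, as required.
\end{proof}

\subsection{Combining the lemmas}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), (iii) and Theorem~\ref{thm:ER}]
By Lemma~\ref{lem:width}, only $o(s^N)$ rainbow-$H$-free patterns on $G$ have more than $s$ classes. The number of patterns with at most $s$ classes is $(1+o(1))s^N/s!$ for $G=K_n$, and is no larger for other $G$. This proves the count of patterns in (ii). A rainbow-$H$-free pattern has at most $\ex(n,H)$ classes, as one sees by choosing an edge from each. Therefore, for large $n$ and all $r$,
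\begin{equation}\label{eq:upper}
\rho_{r,H}(K_n)\le s^Nr^{\ar(n,H)}\ \text{ in (I)},\qquad
\rho_{r,H}(G)\le s^Nr^{\ex(n,H)}\ \text{ in (II)}.
\end{equation}
Under the hypotheses of (iii), $\ar(n,H)\to\infty$. So \eqref{eq:arlower}, \eqref{eq:upper} and $\binom rs\le r^s$ give the assertions of (iii) for large $r$. Coloring a largest $H$-free host arbitrarily gives the lower bound in Theorem~\ref{thm:ER}.

Now suppose that $j\le w/\lambda$ for all the patterns in Lemma~\ref{lem:classes}, and that $s\le r\le\exp(c_0\lambda/2)$. A pattern with $s+j$ classes comes from at most $s!\binom rs r^j$ colorings. So the number of rainbow-$H$-free colorings of $G$ with more than $s$ colors is at most
\[
s!\binom rs s^N\sum_{w\ge n/(2h)}e^{-c_0w}r^{w/\lambda}\le e^{-\Omega(n)}\binom rs s^N .
\]
Consequently,
\begin{equation}\label{eq:final}
\rho_{r,H}(G)\le\bigl(s^{|G|-N}+e^{-\Omega(n)}\bigr)\binom rs s^N .
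\end{equation}
For $G=K_n$ this gives \eqref{eq:star}. It remains to choose $\lambda$.

For (ii), Lemma~\ref{lem:classes}(b) allows $\lambda=\Omega(n^\beta)$. For (iii), we can take $\lambda=\Omega(N/\ar(n,H))$. This follows from Lemma~\ref{lem:classes}(c) and \eqref{eq:linear} under the first hypothesis, and from Lemma~\ref{lem:classes}(b) and $\ex^-\le\ar$ under the second. For Theorem~\ref{thm:ER}, Lemma~\ref{lem:classes}(a) allows $\lambda=N/(4\ex(n,H))$. If $G\ne K_n$, then \eqref{eq:final} gives $\rho_{r,H}(G)\le(1/s+o(1))\rho_{r,H}(K_n)$, so $K_n$ is the unique maximizer.
\end{proof}

\section{Concluding remarks}

The range of $r$ in Theorem~\ref{thm:ER} is best possible up to the constant $c$ whenever $\ar(n,H)\le(1-\eta)\ex(n,H)$ for some $\eta>0$, as is the case for even cycles. Indeed, by \eqref{eq:upper}, a largest $H$-free host beats $K_n$ once $r>s^{N/(\eta\ex(n,H))}$.

Theorem~\ref{thm:her} characterizes $r^*(H)$, but it does not give a closed formula. For hypergraphs, such a formula seems to involve unknown Tur\'an densities. Consider the complete $3$-graph on four vertices, for which $s=3$. By Hall's theorem, a valid nonconstant template of order $4$ generates at most $\max\{r^2,8r,80\}$ colorings, so $r^*\ge9$. Frankl and F\"uredi \cite{FF} constructed $3$-graphs of density at least $2/7$ with at most two edges on any four vertices, so $r^*\le\lceil3^{7/2}\rceil=47$. It would be interesting to know whether $47$ is the true value.

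Finally, the hypotheses of Theorem~\ref{thm:main}(iii) enter the proof of \eqref{eq:star} only through Lemma~\ref{lem:classes}. To extend that range to all nearly partite hypergraphs, it would suffice to show that a pattern of width $w$ always has $s+O(w\ar(n,H)/N)$ classes.

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, \emph{On a conjecture of Erd\H os, Simonovits, and S\'os concerning anti-Ramsey theorems}, J. Graph Theory \textbf{7} (1983), 91--94.
\bibitem{AJ} M. Axenovich and T. Jiang, \emph{Anti-Ramsey numbers for small complete bipartite graphs}, Ars Combin. \textbf{73} (2004), 311--318.
\bibitem{BL} J. Balogh and L. Li, \emph{The typical structure of Gallai colorings and their extremal graphs}, SIAM J. Discrete Math. \textbf{33} (2019), 2416--2443.
\bibitem{BBH} J. O. Bastos, F. S. Benevides and J. Han, \emph{The number of Gallai $k$-colorings of complete graphs}, J. Combin. Theory Ser. B \textbf{144} (2020), 1--13.
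\bibitem{BB} F. S. Benevides and J. O. Bastos, \emph{Counting edge-colorings of a complete graph avoiding a rainbow $K_4$}, arXiv preprint, September 2026.
\bibitem{CLZ} M. Cao, M. Lu and H. Zhang, \emph{Entropy transference for rainbow-$H$-free colourings of random graphs}, arXiv:2608.04845.
\bibitem{Erd} P. Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.
\bibitem{ESS} P. Erd\H os, M. Simonovits and V. T. S\'os, \emph{Anti-Ramsey theorems}, Infinite and Finite Sets, North-Holland, 1975, 633--643.
\bibitem{FOU} V. Falgas-Ravry, K. O'Connell and A. Uzzell, \emph{Multicolor containers, extremal entropy, and counting}, Random Structures Algorithms \textbf{54} (2019), 676--720.
\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{An exact result for $3$-graphs}, Discrete Math. \textbf{50} (1984), 323--328.
\bibitem{GPPS} P. Gupta, Y. Pehova, E. Powierski and K. Staden, \emph{A framework for the generalised Erd\H os--Rothschild problem and a resolution of the dichromatic triangle case}, arXiv:2502.12291.
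\bibitem{HHMS} H. H\`an, C. Hoppen, N. M. M\"uller and D. R. Schmidt, \emph{Maximum number of edge colorings avoiding rainbow copies of $K_4$}, arXiv:2503.19244.
\bibitem{HLO} C. Hoppen, H. Lefmann and K. Odermann, \emph{A rainbow Erd\H os--Rothschild problem}, SIAM J. Discrete Math. \textbf{31} (2017), 2647--2674.
\bibitem{KMPS} G. Kozma, T. Meyerovitch, R. Peled and W. Samotij, \emph{What does a typical metric space look like?}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{60} (2024), 11--53.
\bibitem{KS} G. Kozma and W. Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. \textbf{51} (2023), 665--698.
\bibitem{Mon} A. Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. \textbf{19} (2008), 385--403.
\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012, 373--387.
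\bibitem{Terry} C. Terry, \emph{Structure and enumeration theorems for hereditary properties in finite relational languages}, Ann. Pure Appl. Logic \textbf{169} (2018), 413--449.
\end{thebibliography}
\end{document}
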